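\documentclass[pre,preprint]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\eref}[1]{(\ref{#1})}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\done}{\hfill\rule{0.1in}{0.1in}}

\begin{document}
\title{From the sub-determinant identity to the value distribution of spectral determinants in quantum maps and quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary unitary $N\times N$ matrix $S$ multiplied by independent uniform phases. This describes the wave-number average for an individual star graph or directed graph with incommensurate bond lengths. We show that the sub-determinant identity for unitary matrices leads to exact orthogonality relations between sums over orbits of unbounded length. They give a Poincar\'e inequality for the scattering matrix of every open sub-system, with a constant independent of $N$ and $S$. We deduce that the logarithm of the pseudo-orbit sum is asymptotically a complex Gaussian whenever its variance is large compared to $(\ln\ln N)^4$, far below the random-matrix value $\ln N$. For symmetric $S$ the condition always holds. The Keating--Snaith law for the spectral determinant and the Aurich--Bolte--Steiner law for the counting function thus hold for all large time-reversal invariant star graphs with incommensurate lengths, whatever the vertex scattering matrix.
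\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}

The spectral determinant of a quantum map or a quantum graph is a finite sum over pseudo-orbits \cite{Kottos,BHJ}. Its terms are exponentially many and strongly correlated, and the typical size of the sum is decided by cancellations between them. Waltner, Gnutzmann, Tanner and Richter \cite{WGTR} grouped the pseudo-orbits into sub-determinants. They observed that Jacobi's identity links the orbits covering any part of the system to those covering its complement. This gave exact expressions for several second moments, which they evaluated for the circular unitary ensemble (CUE) and for a graph with two bonds. They left the overall cancellations in such sums as an open problem.

There is a clear expectation for the outcome. For the CUE, the logarithm of the characteristic polynomial is asymptotically a complex Gaussian \cite{KS}; see \cite{CL} for eigenvalue counts. Aurich, Bolte and Steiner \cite{ABS} conjectured Gaussian fluctuations of the counting function for individual chaotic systems. For quantum graphs this is supported by numerics and by analogy with lacunary series \cite{Dabaghian}.

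Rigorous results are available for special families. They include value distributions for Neumann star graphs \cite{KMW}, variances of the coefficients of the characteristic polynomial for binary graphs \cite{HH}, and variances of mesoscopic linear statistics when the graph or its vertex matrices are random \cite{MO}. The supersymmetric derivations of universality \cite{GA,PW} assume a spectral gap of the classical dynamics and are not proofs, see the review \cite{BG}. We are not aware of a published limit theorem for a general, fixed scattering matrix.

Here we obtain one, passing from second moments to the full distribution. The first step is a variance inequality that holds for every unitary matrix (Theorem 1). The main result is a central limit theorem for the logarithm of the spectral determinant, with an error bound that is uniform over all unitary matrices (Theorem 3). The system enters only through one number, a weighted sum of its form factor. For systems with exact or approximate time-reversal symmetry we prove that this number is large enough (Theorem 4). No assumption is made on mixing, on short orbits or on the size of the matrix elements.

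The rest of this section fixes notation. In Sec.~\ref{sec:open} we derive the orthogonality relations and the variance inequality, and interpret them in terms of orbits. In Sec.~\ref{sec:fluct} we prove the limit theorem, compare it with random-matrix theory and apply it to graphs.

\subsection{Some basic properties of the spectral determinant}

Let $S$ be a fixed unitary matrix with index set $\mathcal I=\{1,\dots,N\}$; we call the indices bonds. Put
\begin{equation}
U=DS,\qquad D=\mathrm{diag}(z_1,\dots,z_N),\qquad z_b=e^{i\phi_b},
\end{equation}
with independent uniform phases $\phi_b$. This is the unitary stochastic ensemble of \cite{Tanner}. We denote averages by $\av{\cdot}$, the Hilbert--Schmidt norm by $\|\cdot\|$, and write $\|X\|_2=\av{|X|^2}^{1/2}$.

For $\Gamma\subset\mathcal I$ let $\hat\Gamma$ be the complement, $S_\Gamma$ the principal sub-matrix and $d_\Gamma=\det S_\Gamma$. The sub-determinant identity of \cite{WGTR} reads
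\begin{equation}
d_\Gamma=\det S\;\overline{d_{\hat\Gamma}}\, .
\label{jacobi}
\end{equation}
With $(-z)^\Gamma=\prod_{b\in\Gamma}(-z_b)$, the pseudo-orbit sum of a set $\Lambda$ is
\begin{equation}
\zeta_\Lambda=\det(1-U_\Lambda)=\sum_{\Gamma\subset\Lambda}(-z)^\Gamma d_\Gamma .
\end{equation}
These are non-zero polynomials, so almost surely none of them vanishes. The real spectral determinant $Z$ equals $\zeta=\zeta_{\mathcal I}$ up to a phase. We study
\begin{equation}
F=\log\zeta=\tr\log(1-U),
\end{equation}
where the principal logarithm is taken for each eigenvalue. The law of $U$ is invariant under $U\mapsto e^{i\theta}U$. Parseval's identity in $\theta$ therefore gives $\av F=0$ and
\begin{equation}
V:=\av{|F|^2}=N\sum_{n=1}^\infty\frac{K_n}{n^2},\qquad K_n=\frac1N\av{|\tr U^n|^2},
\label{V}
\end{equation}
where $K_n$ is the form factor.

\section{On the consequences of unitarity for open quantum maps}
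\label{sec:open}

\subsection{Basic relations}

Cut open the bonds in a non-empty set $\Gamma$ and keep the others closed. The scattering matrix of this open system is
\begin{equation}
R_\Gamma=S_\Gamma+S_{\Gamma\hat\Gamma}\,(1-U_{\hat\Gamma})^{-1}D_{\hat\Gamma}\,S_{\hat\Gamma\Gamma}.
\label{R}
\end{equation}
It is a Schur complement in the matrix that has the rows of $1-U$ on $\hat\Gamma$ and those of $S$ on $\Gamma$. Expanding the determinant of that matrix and applying \eref{jacobi} to each term, we find
\begin{equation}
\det R_\Gamma=\frac{1}{\zeta_{\hat\Gamma}}\sum_{\Lambda\subset\hat\Gamma}(-z)^\Lambda d_{\Gamma\cup\Lambda}
=\det S\;(-z)^{\hat\Gamma}\;\frac{\overline{\zeta_{\hat\Gamma}}}{\zeta_{\hat\Gamma}}\, .
\label{inner}
\end{equation}
The middle expression is holomorphic in the $z_b$ and the last one has modulus one. It is in this form that the sub-determinant identity will be used.

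By the quotient property of Schur complements, bonds may be closed one at a time. Closing the first bond of a unitary matrix $R$ with the phase $z=e^{i\phi}$ is the map
\begin{equation}
R=\begin{pmatrix} r&v\\ u&A\end{pmatrix}\ \longmapsto\ R'=A+t\,uv,\qquad t=\frac{z}{1-zr},
\label{step}
\end{equation}
where $\|u\|^2=\|v\|^2=1-|r|^2$. If $|r|=1$, then $R'=A$. For $|r|<1$ define
\begin{equation}
w=\frac{v^\dagger}{\|v\|},\qquad \psi=\|v\|\,t,\qquad P=|\psi|^2=\frac{1-|r|^2}{|1-zr|^2},\qquad
\Psi=\begin{pmatrix}\psi\,w^\dagger\\ 1\end{pmatrix}.
\end{equation}
The averages over $\phi$ are $\av\psi=\av{\psi^2}=0$ and $\av{\bar z^mP}=r^m$ for $m\ge0$.

The first row of $R\Psi$ is $v/(1-zr)$ and the remaining rows form $R'$. Comparing norms shows that $R'$ is unitary. The same comparison shows that \eref{step} maps contractions to contractions when $|z|<1$. From $A^\dagger u=-rv^\dagger$ we get
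\begin{equation}
R'^\dagger u=(1-zr)\,\bar t\,v^\dagger ,
\label{Ru}
\end{equation}
and therefore
\begin{equation}
\partial_\phi R'=iP\,R'ww^\dagger,\qquad \partial_\phi\det R'=iP\det R' .
\label{dphi}
\end{equation}
Finally, \eref{jacobi} gives $\det A=\bar r\det R$, so that
\begin{equation}
\det R'=\frac{\det A-z\det R}{1-zr}=\det R\,\bigl(\bar r-(1-|r|^2)\,t\bigr).
\label{detstep}
\end{equation}
Thus $R'$ and $\det R'$ are both affine functions of $t$.

\subsection{A variance inequality for unitary matrices}

For a real function $\Phi$ on a unitary group, let $\nabla\Phi(R)$ be the Hermitian matrix defined by
\[
\partial_\epsilon\Phi(Re^{i\epsilon H})\big|_{\epsilon=0}=\tr\bigl(\nabla\Phi(R)\,H\bigr)\qquad\text{for all Hermitian }H .
\]
We begin with a single phase.

\medskip\noindent
{\bf Lemma 1}: {\em Let $|r|<1$, let $\ell=\sum_{m\ge1}\kappa_mz^m$ be a polynomial, and put
\begin{equation}
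\xi=\sum_{m\ge1}\frac{\bar\kappa_m}{m}\,(\bar z^m-r^m),\qquad h=P\xi .
\label{xi}
\end{equation}
Then $\av h=0$, $|h|\le2\sum_m|\kappa_m|$, and:
\begin{enumerate}
\item[(i)] $\av{\bar\ell f}=-i\av{\xi\,\partial_\phi f}$ for every Lipschitz function $f$ on the circle;
\item[(ii)] $\|h-\bar\ell\|_2\le\|\ell\|_2$;
\item[(iii)] if $M=M_0+tM_1$, the Fourier series of $-i\xi\,\partial_\phi M-\bar\ell M$ contains only negative powers of $z$.
\end{enumerate}}

\noindent{\em Proof}: The first two claims follow from $\av{\bar z^mP}=r^m$ and $P|\bar z-r|\le2$. Since $\partial_\phi\xi=-i\bar\ell$, (i) is an integration by parts.

For (ii), the polynomial $\bar\xi$ vanishes at $z=\bar r$. Write $\bar\xi=(z-\bar r)\gamma(z)$ and note that $\ell=z\partial_z\bar\xi$. With $y=1-|r|^2$,
\[
|h|^2=yP|\gamma|^2,\qquad h\ell=y\Bigl(\frac{z}{z-\bar r}\,|\gamma|^2+\bar\gamma\,z\partial_z\gamma\Bigr).
\]
Now $2\,\mathrm{Re}\,\frac{z}{z-\bar r}=1+P$ and $\av{\bar\gamma\,z\partial_z\gamma}\ge0$. Hence $\av{|h|^2}\le2\,\mathrm{Re}\av{h\ell}$, which is (ii).

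For (iii), use $t=\sum_{n\ge1}r^{n-1}z^n$. For $n\ge0$ the coefficient of $z^n$ in $m^{-1}(\bar z^m-r^m)\,z\partial_zt$ is
\[
m^{-1}\bigl[(n+m)-n\bigr]r^{n+m-1}=r^{n+m-1}.
\]
This is also the coefficient of $z^n$ in $\bar z^mt$.\done

\medskip
For real $f$, take $\ell$ to be a partial sum of the positive-frequency part of $f$. Then (i) and (ii) give $\|\ell\|_2^2\le2\|\ell\|_2\|P^{-1}\partial_\phi f\|_2$, and hence
\begin{equation}
\Var f\le8\,\|P^{-1}\partial_\phi f\|_2^2 .
\label{onedim}
\end{equation}
After a M\"obius change of variable, this is a Poincar\'e inequality for the Poisson kernel that is uniform in $r$. Such an inequality is known \cite{BMZ}. The new point is that the constant does not grow when further bonds are closed.

\medskip\noindent
{\bf Theorem 1}: {\em For every $N$, every unitary $S$, every non-empty $\Gamma\subset\mathcal I$ and every smooth real function $\Phi$ on $U(|\Gamma|)$,}
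\begin{equation}
\Var\Phi(R_\Gamma)\le8\av{\|\nabla\Phi(R_\Gamma)\|^2}.
\label{poincare}
\end{equation}

\noindent{\em Proof}: Label the closed bonds $1,\dots,n$, and put $f=\Phi(R_\Gamma)$ and $\Theta=\det R_\Gamma$. Following \cite{HL}, call a monomial in $z_1^{\pm1},\dots,z_n^{\pm1}$ positive if its last non-zero exponent is positive. Let $\ell$ be any finite partial sum of the positive terms in the Fourier series of $f$. Then $\av{\bar\ell f}=\|\ell\|_2^2$, and $\Var f$ is the supremum of $2\|\ell\|_2^2$. Sorting by the last variable gives an orthogonal decomposition
\[
\ell=\sum_{c=1}^n\ell_c,\qquad \ell_c=\sum_{m\ge1}\kappa_{cm}(z_1,\dots,z_{c-1})\,z_c^m .
\]

For each $c$, the matrix $R_\Gamma$ arises from $R_{\Gamma\cup\{c\}}$ by the step \eref{step}. Let $r_c,u_c,v_c,w_c,P_c$ be the quantities of that step. Note that $r_c,u_c,v_c$ do not depend on $z_c$, but may depend on all other closed bonds. Define $\xi_c$ and $h_c$ from $\ell_c$ and $r_c$ by \eref{xi}. Where $|r_c|=1$ we set $h_c=0$; there $R_\Gamma$ does not depend on $z_c$, and the conclusions of Lemma 1 used below are trivial. By \eref{dphi},
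\begin{equation}
Y_c:=-i\xi_c\,\partial_{\phi_c}R_\Gamma=h_c\,R_\Gamma w_cw_c^\dagger=\frac{\xi_c\,z_c}{(1-z_cr_c)^2}\,u_cv_c .
\label{Y}
\end{equation}
Lemma 1(i), applied in each variable, gives
\begin{equation}
\|\ell\|_2^2=-i\av{\tr\Bigl(\nabla\Phi(R_\Gamma)\,R_\Gamma^\dagger\sum_cY_c\Bigr)} .
\label{ibp}
\end{equation}

We now compute the mean square of $\sum_cY_c$. Let $c<e$, and fix all phases other than $z_e$ outside a null set. We claim that $Y_c$ and $\Theta h_c$ contain only non-negative powers of $z_e$.

Indeed, the $\kappa_{cm}$ do not depend on $z_e$, and $\xi_c$ involves $r_c$ but not $\bar r_c$. By \eref{step}, $r_c$, $u_c$, $v_c$ and $R_\Gamma$ are rational in $z_e$ without poles in the closed unit disc, and $|r_c|\le1$ there. The function $1-z_cr_c$ divides $\zeta_{\hat\Gamma}$, so it does not vanish identically. By the maximum principle it has no zero in the open disc. Thus $Y_c$ is rational without poles in the open disc. It has none on the circle either, because $h_c$ is bounded. The same holds for $\Theta h_c=\tr(\Theta R_\Gamma^\dagger Y_c)$, since $\Theta R_\Gamma^\dagger$ is the adjugate of $R_\Gamma$. This proves the claim.

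On the other hand, by \eref{step}, \eref{dphi}, \eref{detstep} and Lemma 1(iii), both $Y_e-\bar\ell_eR_\Gamma$ and $\Theta(h_e-\bar\ell_e)$ contain only negative powers of $z_e$. They are therefore orthogonal to $Y_c$ and to $\Theta h_c$, respectively. Using $\tr(Y_cR_\Gamma^\dagger)=h_c$ and $|\Theta|=1$, we obtain
\begin{equation}
\av{\tr Y_cY_e^\dagger}=\av{h_c\,\ell_e}=\av{h_c\,\bar h_e},\qquad c<e .
\label{orth}
\end{equation}

Since $\|Y_c\|=|h_c|$, it follows from \eref{orth} that $\av{\|\sum_cY_c\|^2}=\|\sum_ch_c\|_2^2$. Moreover, the functions $h_c-\bar\ell_c$ are mutually orthogonal. For $c<e$, the function $h_e-\bar\ell_e$ is orthogonal to $h_c$ by \eref{orth}. It is orthogonal to $\bar\ell_c$ because its average over $z_e$ vanishes. Lemma 1(ii) now gives $\|\sum_ch_c-\bar\ell\|_2\le\|\ell\|_2$, so that
\begin{equation}
\av{\Bigl\|\sum_cY_c\Bigr\|^2}\le4\|\ell\|_2^2 .
\end{equation}
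The Cauchy--Schwarz inequality in \eref{ibp} yields $\|\ell\|_2^2\le4\av{\|\nabla\Phi(R_\Gamma)\|^2}$, which proves \eref{poincare}.\done

\medskip
We shall also need Lipschitz functions $\Phi$. For fixed phases, the map $S\mapsto R_\Gamma$ commutes with left multiplication by unitaries acting on $\Gamma$. It therefore carries Haar measure to Haar measure. By Fubini's theorem,
\begin{equation}
\text{for almost every $S$, $R_\Gamma$ almost surely avoids a given Haar null set.}
\label{null}
\end{equation}
A Lipschitz function is a uniform limit of smooth functions whose gradients are uniformly bounded and converge almost everywhere to its gradient. Hence, for a given Lipschitz $\Phi$, \eref{poincare} holds for almost every $S$.

\subsection{Interpretation in terms of orbits}

The matrix $R_\Gamma$ is a sum over paths of any length through the closed bonds. For $\ell_c=z_c$, Eq.~\eref{Y} becomes
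\[
z_cY_c=R_\Gamma-R_\Gamma\big|_{z_c=0},
\]
which is the sum over all paths that visit $c$. Likewise $z_c\Theta h_c$ is the part of the orbit expansion of \eref{inner} that involves $c$.

For this choice of all the $\ell_c$, the averages in \eref{orth} vanish, because $h_c$ has zero mean in $z_c$. So once the phase of one visit to the marked bond is removed, the sums belonging to different bonds are exactly orthogonal, although a long path contributes to many of them. Orthogonality of this kind is familiar for inner functions on the polydisc, compare \cite{BSV}. Equation \eref{orth} extends it to coefficients that depend on the earlier phases, and reduces the matrix problem to the scalar $\Theta$.

These relations remove the dependence on the dwell time. For a chain with $R_\Gamma=z_1\cdots z_{N-1}$, the usual Poincar\'e inequality on the torus gives the constant $N-1$ in place of $8$. The same example shows that the constant in \eref{poincare} cannot be smaller than $1$.

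As an illustration, split $\Gamma$ into two leads with projectors $\Pi_1$ and $\Pi_2$. Let $T_i$ be the transmission eigenvalues and $g=\sum_iT_i=\tr(\Pi_2R_\Gamma\Pi_1R_\Gamma^\dagger)$ the conductance. Then $\nabla g=i[\Pi_1,R_\Gamma^\dagger\Pi_2R_\Gamma]$ and $\|\nabla g\|^2=2\sum_iT_i(1-T_i)$. Hence
\begin{equation}
\Var g\le16\av{\sum_iT_i(1-T_i)}\le16\av g .
\end{equation}
In every network with independent uniform phases, the conductance fluctuations are thus bounded by the shot noise, and a large conductance is self-averaging.

\section{Value distribution of the spectral determinant}
\label{sec:fluct}

\subsection{Spectral fluctuations}

\subsubsection{A product formula}

Close all bonds in some order $b_N,b_{N-1},\dots,b_1$. Let $R_j=R_{\{b_1,\dots,b_j\}}$ be the scattering matrix when $j$ bonds are still open, so that $R_N=S$. From now on put $r_j=(R_j)_{b_jb_j}$. Step $j$ closes $b_j$, and $r_j$ depends only on the phases closed before this step. Schur's determinant formula gives
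\begin{equation}
\zeta=\prod_{j=1}^N(1-z_{b_j}r_j),\qquad F=\sum_{j=1}^N\eta_j,\qquad\eta_j=\log(1-z_{b_j}r_j).
\label{product}
\end{equation}
The principal branches agree, since both expressions for $F$ are holomorphic in the open polydisc and vanish at its centre. Factorisations of this type were used for Haar distributed matrices in \cite{Neretin,BHNY}, where the factors are independent. For a fixed $S$ they are in general dependent.

Conditionally on the earlier steps, $\eta_j$ and $\eta_j^2$ have mean zero and $|\eta_j|^2$ has mean $q(|r_j|^2)$, where $q(x)=\sum_{m\ge1}x^m/m^2$. For every order, therefore,
\begin{equation}
Q=\sum_{j=1}^Nq(|r_j|^2)\qquad\text{satisfies}\qquad\av Q=V .
\label{Q}
\end{equation}
The limit theorem will follow once $Q$ is shown to be concentrated. We use the elementary bounds
\begin{equation}
x\le q(x)\le\frac{\pi^2}{6},\qquad q'(x)=\frac{-\ln(1-x)}{x}\le\frac{1}{\sqrt{1-x}} .
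\label{qbounds}
\end{equation}

\subsubsection{Dependence on the scattering matrix}

A small change of $S$ can alter later scattering matrices considerably at fixed phases. The next lemma shows that the phase average removes this amplification.

\medskip\noindent
{\bf Lemma 2}: {\em Let $j\ge2$ and let $\Phi$ be a real Lipschitz function on $U(j-1)$. In the notation of \eref{step}, put $f(\phi)=\Phi(R')$ and $W(R)=q(|r|^2)+\av f$, with the average taken over $\phi$. Then $W$ is Lipschitz on $U(j)$, and for almost every $R$}
\begin{equation}
\|\nabla W(R)\|^2\le\av{\|\nabla\Phi(R')\|^2}+|r|\sqrt{8\Var f}+18|r|^2 .
\label{grad}
\end{equation}

\noindent{\em Proof}: By \eref{null} we may assume that $|r|<1$ and that $\Xi=\nabla\Phi(R')$ exists for almost every $\phi$. Multiplying the first row of $R$ by a phase only shifts $\phi$, so we may also take $r\ge0$.

A variation $\dot R=iRH$ produces $\dot R'=(tu,\,1)\,\dot R\,\Psi$. Equation \eref{Ru} is equivalent to $(tu,\,1)R=R'\Psi^\dagger$, so $\dot R'=iR'\Psi^\dagger H\Psi$. Differentiating under the average, with $x=w^\dagger\Xi w$, we get
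\begin{equation}
\nabla W=\av{\begin{pmatrix}Px&\psi\,w^\dagger\Xi\\ \bar\psi\,\Xi w&\Xi\end{pmatrix}}
+\frac{\nu}{\sqrt2}\begin{pmatrix}0&iw^\dagger\\-iw&0\end{pmatrix}.
\label{gradW}
\end{equation}
The last term is the gradient of $q(|r|^2)$. Here $\nu=\sqrt2\,r\|v\|\,q'(r^2)$, and $\nu\le\sqrt2\,r$ by \eref{qbounds}. By \eref{dphi} we have $\partial_\phi f=Px$, so the upper left entry of \eref{gradW} vanishes.

Write $\sqrt2\,\psi=\psi_1+i\psi_2$. The real functions $1,\psi_1,\psi_2$ are orthonormal. The functions $P$ and $\psi_1$ are even in $\phi$, while $\psi_2=\sqrt2\,P\sin\phi/\|v\|$ is odd. Let $x_{\rm o}$ be the odd part of $x$, and set
\[
\mu=\av{\psi_2x},\qquad s=\|x_{\rm o}-\mu\psi_2\|_2 .
\]
Then $\av x^2+\av{\psi_1x}^2+\mu^2+s^2\le\av{x^2}$.

Now split $\Xi$ into blocks with respect to $w$ and its orthogonal complement. The block $\Xi_{\perp\perp}$ contributes $\|\av{\Xi_{\perp\perp}}\|^2\le\av{\|\Xi_{\perp\perp}\|^2}$ to $\|\nabla W\|^2$. By Bessel's inequality, the mixed blocks contribute
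\[
2\|\av{\Xi_{w\perp}}\|^2+2\|\av{\psi\,\Xi_{w\perp}}\|^2\le2\av{\|\Xi_{w\perp}\|^2}.
\]
The remaining entries contribute $\av x^2+\av{\psi_1x}^2+(\mu+\nu)^2$. Altogether,
\begin{equation}
\|\nabla W\|^2\le\av{\|\Xi\|^2}-s^2+2|\mu|\nu+\nu^2 .
\label{almost}
\end{equation}

It remains to bound $\mu$. Direct differentiation gives $\partial_\phi\psi_1=-P\psi_2$. If $f_{\rm e}$ is the even part of $f$, then
\[
\partial_\phi(f_{\rm e}+\mu\psi_1)=P\,(x_{\rm o}-\mu\psi_2).
\]
By \eref{onedim}, $\Var(f_{\rm e}+\mu\psi_1)\le8s^2$. Since $\Var\psi_1=1$ and $\Var f_{\rm e}\le\Var f$, we obtain $|\mu|\le\sqrt{\Var f}+\sqrt8\,s$. Inserting this into \eref{almost} and using $2\sqrt8\,s\nu-s^2\le8\nu^2$ proves \eref{grad}.

Finally, $W$ is continuous by dominated convergence. It is locally Lipschitz away from the set $|r|=1$, with a gradient bounded by \eref{grad}. That set is a submanifold of codimension $2j-2\ge2$, so $W$ is Lipschitz.\done

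\subsubsection{The limit theorem}

Put $\lambda_N=2+\log_2\log_2(4N)$.

\medskip\noindent
{\bf Theorem 2}: {\em For every unitary $S$ there is an order of the bonds for which $\Var Q\le256\,\lambda_N^4V$.}

\medskip\noindent{\em Proof}: Choose the order uniformly at random, independently of the phases, and include it in the average. By \eref{Q} it suffices to bound $\av{(Q-V)^2}$. This quantity and $V$ are continuous in $S$ by dominated convergence. We may therefore discard a null set of matrices $S$. By \eref{null}, Lemma 2 and the Lipschitz form of Theorem 1 may then be applied to all the $R_j$.

Let $I$ be an interval of steps. Denote by $\mathcal G_I$ the information consisting of the order and the phases closed before $I$. Put
\[
Q_I=\sum_{j\in I}q(|r_j|^2),\quad v_I=\av{Q_I},\quad W_I=\av{Q_I\,|\,\mathcal G_I},\quad\sigma_I=\|Q_I-W_I\|_2 .
\]

{\em Step 1: the gradient of $W_I$.} For a given order, $W_I$ is a function of the scattering matrix at the start of $I$. It is obtained by repeated use of the construction in Lemma 2, beginning with a constant. Iterating \eref{grad} gives
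\[
\av{\|\nabla W_I\|^2}\le\sum_{j\in I}\av{\sqrt8\,|r_j|\,s_j+18|r_j|^2}.
\]
Here $s_j^2$ is the conditional variance of the change, at step $j$, in the conditional mean of $Q_I$. These changes are martingale differences, so $\sum_{j\in I}\av{s_j^2}=\sigma_I^2$. By \eref{qbounds} and the Cauchy--Schwarz inequality,
\begin{equation}
\av{\|\nabla W_I\|^2}\le\sqrt{8v_I}\,\sigma_I+18v_I .
\label{gradI}
\end{equation}

{\em Step 2: a single scale.} Divide the steps into the blocks $2^{p-1}<j\le2^p$, $p=0,1,\dots$. There are at most $\log_2(4N)$ blocks, and $\sum_{j\in I}1/j\le1$ for each block $I$. Define
\[
\tau(R)=\sum_aq(|R_{aa}|^2).
\]
Given all that has happened before step $j$, the bond $b_j$ is uniform among the $j$ open bonds. The variables $q(|r_j|^2)-\tau(R_j)/j$ are therefore martingale differences, and \eref{qbounds} gives
\[
\Bigl\|Q_I-\sum_{j\in I}\frac{\tau(R_j)}{j}\Bigr\|_2^2\le\frac{\pi^2}{6}\,v_I .
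\]

By the last term of \eref{gradW}, a variation $\dot R=iRH$ changes $q(|R_{aa}|^2)$ at a rate of at most $2|R_{aa}|\,\|He_a\|$, where $e_a$ is the basis vector of the bond $a$. Hence $\tau$ is Lipschitz and $\|\nabla\tau\|^2\le4\tau$. Apply Theorem 1 conditionally on $\mathcal G_I$. It shows that the mean conditional variance of $\tau(R_j)$ is at most $32\av{\tau(R_j)}$. Since $\sum_{j\in I}\av{\tau(R_j)}/j=v_I$, we find for a block
\begin{equation}
\sigma_I\le\frac{\pi}{\sqrt6}\sqrt{v_I}+\sum_{j\in I}\frac{\sqrt{32\av{\tau(R_j)}}}{j}
\le\Bigl(\frac{\pi}{\sqrt6}+\sqrt{32}\Bigr)\sqrt{v_I}\le7\sqrt{v_I}.
\label{base}
\end{equation}

{\em Step 3: combining scales.} We use bisection, as in the Rademacher--Menshov inequality. We claim that, if $I$ consists of at most $2^l$ consecutive blocks, then
\begin{equation}
\sigma_I\le C_l\sqrt{v_I},\qquad C_l=16(l+1)^2 .
\label{claim}
\end{equation}
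For $l=0$ this follows from \eref{base}. Suppose it holds for $l$. Let $I$ consist of an earlier interval $J$ and a later interval $J'$, each with at most $2^l$ blocks. Then
\[
Q_I-W_I=(Q_J-W_J)+(Q_{J'}-W_{J'})+\bigl(W_{J'}-\av{W_{J'}\,|\,\mathcal G_J}\bigr).
\]
The first term is determined by $\mathcal G_{J'}$, so it is orthogonal to the second. Their sum has norm at most $C_l\sqrt{v_I}$. For the third term we apply Theorem 1 conditionally on $\mathcal G_J$, and then \eref{gradI}. Its mean square is at most
\[
8\av{\|\nabla W_{J'}\|^2}\le8\bigl(\sqrt8\,C_l+18\bigr)v_{J'}\le36\,C_l\,v_I ,
\]
because $C_l\ge16$. As $C_l+6\sqrt{C_l}\le C_{l+1}$, the claim follows.

Take $I=\{1,\dots,N\}$ and $l=\lceil\log_2\log_2(4N)\rceil$. Then $W_I=v_I=V$ by \eref{Q}, and $l+1\le\lambda_N$, so \eref{claim} gives the stated bound.\done

\medskip\noindent
{\bf Theorem 3}: {\em There is an absolute constant $C$ such that, for every $N$, every unitary $N\times N$ matrix $S$ and all real $\beta$ and $x$,
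\begin{equation}
\left|\,\mathrm{Prob}\Bigl(\sqrt{2/V}\;\mathrm{Re}(e^{i\beta}F)\le x\Bigr)-\int_{-\infty}^x\frac{e^{-y^2/2}}{\sqrt{2\pi}}\,dy\,\right|
\le C\left(\frac{\lambda_N^4}{V}\right)^{1/5}.
\label{clt}
\end{equation}
In particular, if $N\to\infty$ and $V/(\ln\ln N)^4\to\infty$, then $\sqrt{2/V}\,\ln|Z|$ and $\sqrt{2/V}\,\mathrm{Im}\,F$ converge jointly to independent standard Gaussians.}

\medskip\noindent{\em Proof}: We use the following case of the theorem of Heyde and Brown \cite{HB}. Let $X_j$ be real martingale differences with $\sum_j\av{X_j^2}=1$, and let $B$ be the sum of their conditional variances. Then the distribution function of $\sum_jX_j$ differs from the standard Gaussian one by at most
\[
C'\Bigl(\sum_j\av{X_j^4}+\av{(B-1)^2}\Bigr)^{1/5},
\]
where $C'$ is an absolute constant.

Take the order from Theorem 2 and $X_j=\sqrt{2/V}\,\mathrm{Re}(e^{i\beta}\eta_j)$. Then $B=Q/V$, so $\av{(B-1)^2}\le256\lambda_N^4/V$. The function $\log(1-z)/z$ is holomorphic in the unit disc, so its fourth-power means over circles increase with the radius. The conditional mean of $|\eta_j|^4$ is therefore at most $c_4|r_j|^4$, where $c_4=\av{|\log(1-e^{i\phi})|^4}<\infty$. By \eref{qbounds}, $\sum_j\av{X_j^4}\le4c_4/V$. This proves \eref{clt}. Joint convergence follows from the Cram\'er--Wold theorem.\done

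\medskip
Some growth of $V$ is necessary. The identity \eref{jacobi} gives $e^{2i\,\mathrm{Im}F}=\zeta/\bar\zeta=(-1)^N\det U$, which has mean zero. The characteristic function of $\sqrt{2/V}\,\mathrm{Im}\,F$ thus vanishes at $\sqrt{2V}$. Hence no sequence with bounded $V$ has a Gaussian limit.

\subsection{Random-matrix theory}

The CUE form factor is $K_n=\min(n/N,1)$. Inserting it into \eref{V} gives $V=\ln N+O(1)$, which is the normalisation of Keating and Snaith \cite{KS}. Theorem 3 gives the same limit law with $S$ held fixed, so that only $N$ phases are random.

The hypothesis is much weaker than random-matrix behaviour of the form factor. All terms in \eref{V} are non-negative. It is thus enough that $K_n\ge cn/N$, for a fixed $c>0$, on some range $n_1\le n\le n_2$ with $\ln(n_2/n_1)\gg(\ln\ln N)^4$. The theorem also covers the uncorrelated case $S=1$, where $V=N\pi^2/6$, and all intermediate statistics.

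\subsection{Quantum graphs}

\subsubsection{Star graphs}

We adopt the setting of \cite{WGTR}. A star graph has $N$ bonds of lengths $L_b$, Neumann conditions at the outer vertices, and an arbitrary $k$-independent unitary scattering matrix $S$ at the centre. Its quantum map is $U(k)=DS$ with $z_b=e^{2ikL_b}$. The same map describes any directed graph with bond lengths $2L_b$, the connectivity being encoded in the zero pattern of $S$. For a star graph, time-reversal invariance means $S=S^T$.

The spectrum consists of the zeros of $\zeta(k)$. Away from these, the counting function is \cite{Kottos}
\begin{equation}
\mathcal N(k)=\overline{\mathcal N}(k)-\frac1\pi\,\mathrm{Im}\,F(k),\qquad
\overline{\mathcal N}(k)=\frac k\pi\sum_bL_b+\mathrm{const}.
\label{count}
\end{equation}
For rationally independent lengths the phases equidistribute on the torus, and $F$ is continuous outside a closed null set. If $k$ is uniform in $[0,K]$ and $K\to\infty$, the distribution of $F(k)$ therefore converges to that of $F$. Theorem 3 is thus a statement about individual graphs.

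\subsubsection{Results for general star graphs}

Time-reversal symmetry, even if only approximate, forces $V$ to be large.

\medskip\noindent
{\bf Theorem 4}: {\em For every unitary $S$, with $\Delta=\|S-S^T\|^2$,}
\begin{equation}
V\ge\ln\frac{N}{2+\Delta}-2 .
\label{lower}
\end{equation}

\noindent{\em Proof}: We first show that the asymmetry does not increase on average. In the step \eref{step} let $y=1-|r|^2>0$; the case $y=0$ is trivial. Then $\av t=0$, $\av{|t|^2}=1/y$, and
\[
\|uv-v^Tu^T\|^2=2\bigl(y^2-|\bar vu|^2\bigr)\le4y\bigl(y-\mathrm{Re}\,\bar vu\bigr)=2y\|u-v^T\|^2 .
\]
Hence
\[
\av{\|R'-R'^T\|^2}\le\|A-A^T\|^2+2\|u-v^T\|^2=\|R-R^T\|^2 ,
\]
and so $\av{\|R_j-R_j^T\|^2}\le\Delta$ for all $j$.

Choose the order at random and put $m_j=\av{|r_j|^2}$. For $j\ge2$ write $R=R_j$, $y_b=1-|R_{bb}|^2$ and $x_{ab}=|R_{ab}R_{ba}|$. Averaging the diagonal entries of \eref{step} in mean square gives
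\[
m_{j-1}=m_j+\frac{1}{j(j-1)}\av{\sum_{a\ne b}\frac{x_{ab}^2}{y_b}},
\]
where terms with $y_b=0$ count as zero. We use the two inequalities
\[
\frac{x_{ab}^2}{y_b}\ge\frac{2x_{ab}}{j-1}-\frac{y_b}{(j-1)^2},\qquad
2x_{ab}\ge|R_{ab}|^2+|R_{ba}|^2-|R_{ab}-R_{ba}|^2 .
\]
By unitarity, they bound the sum from below by $\bigl(\sum_by_b-\|R-R^T\|^2\bigr)/(j-1)$. Since $\av{\sum_by_b}=j(1-m_j)$,
\[
m_{j-1}\ge m_j+\frac{1-m_j}{(j-1)^2}-\frac{\Delta}{j(j-1)^2}.
\]
The coefficient of $m_j$ on the right lies in $[0,1]$. Downward induction from $m_N\ge0$ then gives
\[
m_j\ge\frac1j-\frac1N-\frac{\Delta}{j^2}.
\]
By \eref{Q} and \eref{qbounds}, $V\ge\sum_jm_j$. Summing over $\lceil\Delta\rceil+1\le j\le N$ gives \eref{lower}. If this range is empty, the right-hand side of \eref{lower} is negative.\done

\medskip
Theorems 3 and 4, together with \eref{count}, give the following result.

\medskip\noindent
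{\bf Corollary}: {\em Consider any sequence of star graphs with $N\to\infty$ and rationally independent bond lengths. Suppose that $S=S^T$, or more generally that $\|S-S^T\|^2\le N^{1-\epsilon}$ for a fixed $\epsilon>0$. Then, under the wave-number average,
\[
\frac{\ln|Z(k)|}{\sqrt{V/2}}\qquad\text{and}\qquad\frac{\mathcal N(k)-\overline{\mathcal N}(k)}{\sqrt{V/(2\pi^2)}}
\]
converge jointly to independent standard Gaussians. The error in each of the two distribution functions is $O\bigl((\ln\ln N)^{4/5}(\ln N)^{-1/5}\bigr)$, with a constant that depends only on $\epsilon$.}

\medskip
The corollary includes the Fourier and Neumann star graphs, as well as all symmetric sparse or banded matrices $S$. Within this class, a Gaussian counting function is therefore no indication of chaos. The dynamics affects the limit law only through the scale $V$.

\subsubsection{The two-star graph}

For $N=2$ we have $|r_2|=|d_{\{1\}}|$ and $|r_1|=1$. So $Q$ does not fluctuate at all, and \eref{V} and \eref{Q} give the sum rule
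\begin{equation}
2\sum_{n=1}^\infty\frac{K_n}{n^2}=\frac{\pi^2}{6}+q\bigl(|d_{\{1\}}|^2\bigr)
\end{equation}
for the form factor computed in \cite{WGTR}. The extreme cases provide a check. For $|d_{\{1\}}|=1$ one has $K_n=1$, and both sides equal $\pi^2/3$. For $d_{\{1\}}=0$ one has $K_n=1+(-1)^n$, and both sides equal $\pi^2/6$.

\section{Conclusions}

The sub-determinant identity makes the determinant of every open sub-system a holomorphic function of modulus one. We have turned this fact into the orthogonality relations \eref{orth}, which include orbits of all lengths and all their repetitions. They imply a variance inequality with an absolute constant for all unitary matrices.

This inequality settles the overall cancellations in the pseudo-orbit sum on the logarithmic scale. Whenever $V\gg(\ln\ln N)^4$, the modulus of the sum is asymptotically log-normal and its argument is an independent Gaussian. Both widths are fixed by the form factor. For time-reversal invariant star graphs with incommensurate lengths, $N\to\infty$ is the only condition.

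Three questions are not answered here. First, the Gaussian law fails for bounded $V$, but we do not know whether it always holds when $V$ diverges no faster than $(\ln\ln N)^4$. The only dependence on $N$ enters in Step 3 of the proof of Theorem 2. Second, we have used that each phase enters the quantum map once. In the $2N\times2N$ description of a general metric graph the two directions of a bond share a phase, and our proof does not cover this case. Third, we have worked at a single wave number. Counts in short intervals would require joint control of the scattering matrices at two wave numbers.

\begin{thebibliography}{99}
\bibitem{Kottos} T.~Kottos and U.~Smilansky, Ann. Phys. (N.Y.) {\bf 274}, 76 (1999).
\bibitem{BHJ} R.~Band, J.~M.~Harrison and C.~H.~Joyner, J. Phys. A {\bf 45}, 325204 (2012).
\bibitem{WGTR} D.~Waltner, S.~Gnutzmann, G.~Tanner and K.~Richter, {\em A sub-determinant approach for pseudo-orbit expansions of spectral determinants in quantum maps and quantum graphs}, arXiv:1209.3131.
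\bibitem{KS} J.~P.~Keating and N.~C.~Snaith, Commun. Math. Phys. {\bf 214}, 57 (2000).
\bibitem{CL} O.~Costin and J.~L.~Lebowitz, Phys. Rev. Lett. {\bf 75}, 69 (1995).
\bibitem{ABS} R.~Aurich, J.~Bolte and F.~Steiner, Phys. Rev. Lett. {\bf 73}, 1356 (1994).
\bibitem{Dabaghian} Yu.~Dabaghian, {\em Periodic orbit theory and spectral statistics for scaling quantum graphs}, arXiv:quant-ph/0701128.
\bibitem{KMW} J.~P.~Keating, J.~Marklof and B.~Winn, Commun. Math. Phys. {\bf 241}, 421 (2003).
\bibitem{HH} J.~M.~Harrison and T.~Hudgins, {\em Complete dynamical evaluation of the characteristic polynomial of binary quantum graphs}, J. Phys. A {\bf 55} (2022).
\bibitem{MO} A.~Maltsev and M.~Osman, arXiv:2607.02356.
\bibitem{GA} S.~Gnutzmann and A.~Altland, Phys. Rev. Lett. {\bf 93}, 194101 (2004).
\bibitem{PW} Z.~Pluha\v{r} and H.~A.~Weidenm\"uller, {\em Universal quantum graphs}, arXiv:1312.2349.
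\bibitem{BG} G.~Berkolaiko and S.~Gnutzmann, {\em Quantum graph models of quantum chaos: an introduction and some recent applications}, arXiv:2604.12690.
\bibitem{Tanner} G.~Tanner, {\em Unitary stochastic matrix ensembles and spectral statistics}, J. Phys. A {\bf 34}, 8485 (2001).
\bibitem{BMZ} F.~Barthe, Y.~Ma and Z.~Zhang, {\em Logarithmic Sobolev inequalities for harmonic measures on spheres}, J. Math. Pures Appl. {\bf 102}, 234 (2014).
\bibitem{HL} H.~Helson and D.~Lowdenslager, Acta Math. {\bf 99}, 165 (1958).
\bibitem{BSV} J.~A.~Ball, C.~Sadosky and V.~Vinnikov, Integr. Equ. Oper. Theory {\bf 52}, 323 (2005).
\bibitem{Neretin} Yu.~A.~Neretin, Duke Math. J. {\bf 114}, 239 (2002).
\bibitem{BHNY} P.~Bourgade, C.~P.~Hughes, A.~Nikeghbali and M.~Yor, Duke Math. J. {\bf 145}, 45 (2008).
\bibitem{HB} C.~C.~Heyde and B.~M.~Brown, Ann. Math. Statist. {\bf 41}, 2161 (1970); see also E.~Haeusler, Ann. Probab. {\bf 16}, 275 (1988).
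\end{thebibliography}

\end{document}
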